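\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill $\Box$}
\def\C{\mathbb{C}}
\def\pr{\mathbb{P}}
\def\se{\setminus}
\def\noin{\noindent}
\def\vs{\bigskip}
\def\ms{\medskip}
\def\av#1{\langle #1 \rangle}

\begin{document}

\title{Smooth hypersurfaces with taut but incomplete complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noin For every $n \ge 3$ we construct smooth hypersurfaces $D \subset \pr^n$
such that $\pr^n \se D$ is taut, hence Kobayashi hyperbolic, but is not complete
hyperbolic and has no hyperbolic embedding into any complex space. We also show
that, for smooth affine threefolds, neither of the last two properties implies
the other. On the positive side, we prove that the complement of a
Fermat--Waring hypersurface of large degree is taut as soon as it contains no
affine line.

\section{Introduction}

Let $X$ be a complex manifold, $d_X$ its Kobayashi pseudodistance and $U$ the
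unit disc. One calls $X$ {\it hyperbolic} if $d_X$ is a distance, {\it complete
hyperbolic} if this distance is complete, and {\it Brody hyperbolic} if every
holomorphic map $\C \to X$ is constant. It is {\it taut} if every sequence of
holomorphic maps $U \to X$ has a subsequence which either converges or diverges
compactly. One has (see Kobayashi [15])
$$\mbox{complete hyperbolic} \ \Rightarrow\ \mbox{taut} \ \Rightarrow\
\mbox{hyperbolic} \ \Rightarrow\ \mbox{Brody hyperbolic}.$$
An embedding of $X$ as a relatively compact subspace of a complex space $Z$ is
{\it hyperbolic} if, for $p_k, q_k \in X$, the conditions $p_k \to p \in Z$,
$q_k \to q \in Z$ and $d_X(p_k,q_k) \to 0$ imply $p=q$. We call $X$ {\it
hyperbolically embeddable} if it has such an embedding into some $Z$. In this
case $X$ is hyperbolic.

These notions differ for general complex manifolds. S. Lang raised the following
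(see Lang [16], p.~80, [17], pp.~225--226, and the discussion in Javanpeykar and
Levin [13], sect.~1)

\vs

\noin {\bf Question.} {\it Which of the notions of hyperbolicity are equivalent
for affine algebraic varieties?}

\vs

\noin The notions compared in [13] are Brody hyperbolicity, hyperbolicity and
hyperbolic embeddability. We consider completeness as well. Our main result is

\vs

\noin {\bf 1.1. Theorem.} {\it Let $n \ge 3$ and $d \ge 72n^3$. There is a
smooth hypersurface $D \subset \pr^n$ of degree $d$ whose complement
$X = \pr^n \se D$ has the following properties.

\noin a) $X$ is taut. In particular, it is hyperbolic.

\noin b) $X$ is not complete hyperbolic.

\noin c) $X$ is not hyperbolically embeddable.}

\vs

The bound $n \ge 3$ is sharp (see (7.1)). The two failures in (b) and (c) can
also occur separately:

\vs

\noin {\bf 1.2. Theorem.} {\it a) There is a smooth affine threefold which is
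hyperbolically embedded into a projective completion, but is not complete
hyperbolic.

\noin b) There is a smooth affine threefold which is complete hyperbolic, but is
not hyperbolically embeddable.}

\vs

Thus, among hyperbolicity, completeness and embeddability, only the obvious
implications hold for smooth affine varieties. One part of Lang's question is
not settled here, namely whether a Brody hyperbolic affine variety is always
hyperbolic. We prove this only for complements of Fermat--Waring hypersurfaces
whose degree is large compared with the number of terms (Theorem 3.1).

\ms

The closest earlier result is due to A. Javanpeykar and A. Levin [13]. They
showed that the third symmetric power of a certain punctured hyperelliptic curve
is Brody hyperbolic, but is not hyperbolically embedded into any projective
completion. It seems that the work of K. Yamanoi [23], applied to a generalized
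Jacobian, would show that their threefold is even hyperbolic. So the principal
new points here are the failure of completeness, the independence in Theorem
1.2, and the fact that (b) and (c) occur for a smooth hypersurface in $\pr^n$.

A taut manifold which is not complete hyperbolic was found by J.-P. Rosay [21].
It is a bounded domain in $\C^3$. We know of no earlier example of an affine
variety which is hyperbolic but not complete hyperbolic.

Smooth hypersurfaces with hyperbolic complements were constructed in all
dimensions by K. Masuda and J. Noguchi [19], and by B. Shiffman and M.
Zaidenberg [22], who used sums of powers of linear forms. D. Brotbek and Y. Deng
[3] treated general hypersurfaces of large degree. In all these cases the
complement is complete hyperbolic and hyperbolically embedded. By a theorem of
M. Green [10], this happens whenever both $D$ and $\pr^n \se D$ are Brody
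hyperbolic.

\ms

The hypersurface of Theorem 1.1 contains a line $\ell$. The cone over $\ell$ is
a punctured plane, in which one can travel to infinity along a staircase of
affine lines. These lines can be approximated by rapidly growing discs in $X$,
and this puts $\ell$ at finite distance.

The line also makes it harder to prove that $X$ is hyperbolic. Brody's lemma [2]
gives nothing, since the limit curve may lie in $\ell$. We therefore work
directly with sequences of discs, as in the theory of A. Bloch [1] and H. Cartan
[4]; for later work in this direction see Fujimoto [8], McQuillan [20], Yamanoi
[23] and Eremenko, Xu and Zhang [6]. We regard such a sequence as a single point
with coordinates in a differential field, and there apply the Wronskian argument
used for Fermat varieties by H. Fujimoto [7] and M. Green [9].

\ms

Section 2 lists the classical facts that we need. In section 3 we state a
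criterion for tautness and an obstruction to completeness, and deduce Theorem
1.1 from them. They are proved in sections 4 and 5. Section 6 contains the
examples for Theorem 1.2, and section 7 some complements.

\section{Preliminaries}

Throughout, $U_r = \{z \in \C : |z| < r\}$, and $\av{u}_r$ is the mean value of
a function $u$ on the circle $|z| = r$.

\vs

\noin {\bf a) Hyperbolic embeddings and completeness}

\vs

\noin The first statement is Kiernan's extension theorem [14]; see also
Kobayashi [15], sect.~6.3.

\vs

\noin {\bf 2.1. Theorem.} {\it Let $X$ be hyperbolically embedded into $Z$, and
let $E$ be a normal crossing divisor in a complex manifold $M$. Then every
holomorphic map $M \se E \to X$ extends to a holomorphic map $M \to Z$.}

\vs

We use it together with the following observation. If a holomorphic map
$\varphi : M \to Z$ contracts a compact curve $L$ to a point, then it contracts
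every connected compact curve lying close enough to $L$. Indeed, such a curve is
mapped into a neighbourhood of $\varphi(L)$ which embeds into some $\C^N$.

For the next two criteria see Kobayashi [15], sects.~3.2 and 3.3. The second one
is due to Eastwood [5].

\vs

\noin {\bf 2.2. Theorem.} {\it a) Let $X$ be hyperbolically embedded into $Z$.
Assume that every point of its closure has a neighbourhood $W$ in $Z$ such that
$W \cap X$ is complete hyperbolic. Then $X$ is complete hyperbolic.

\noin b) Let $\pi : X \to T$ be a holomorphic map to a complete hyperbolic
space. Assume that every point of $T$ has a neighbourhood whose preimage is
complete hyperbolic. Then $X$ is complete hyperbolic.}

\vs

\noin {\bf b) Background in function theory}

\vs

\noin The following theorem is proved in Fujimoto [7] and Green [9]; see also
Shiffman and Zaidenberg [22].

\vs

\noin {\bf 2.3. Theorem.} {\it Let $u_0, \dots, u_N$ be entire functions without
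common zeros such that $u_0^d + \dots + u_N^d = 0$, where $d \ge N^2$. Then the
non--zero $u_i$ can be divided into classes in such a way that, within each
class, the ratios are constant and the $d$-th powers add up to zero.}

\vs

We also need the lemma on the logarithmic derivative, Borel's growth lemma (see
Hayman [12], Lemmas 2.3 and 2.4), and a consequence of Cartan's minimum modulus
theorem (see B. Ya. Levin [18], Lecture 11).

\vs

\noin {\bf 2.4. Lemma.} {\it There is an absolute constant $C$ for which the
following hold.

\noin a) If $g$ is holomorphic near $\bar U_R$, $|g(0)| \ge 1$ and
$1 \le r < R$, then
$$\av{\log^+ |g'/g|}_r \le C\Big(1 + \log^+ \av{\log^+|g|}_R + \log R
+ \log^+ \frac{1}{R-r}\Big).$$

\noin b) If $S \ge 1$ is continuous and non--decreasing on $[r_1, r_2+1]$, then
$S(r + 1/S(r)) \le 2S(r)$ for all $r \in [r_1,r_2]$ outside a set of measure at
most $2$.

\noin c) Let $g$ be holomorphic with $|g| \le M$ on the disc $|z - z_0| < 20$,
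and let $g(z_0) \ne 0$. Then on some circle $|z - z_0| = \rho$ with
$2 \le \rho \le 3$ one has
$$\log |g| \ge \log|g(z_0)| - C \log \big(M/|g(z_0)|\big).$$}

\noin For a complex vector $x = (x_1, \dots, x_q)$ put
$\|x\| = \max (1, |x_1|, \dots, |x_q|)$. For a holomorphic map
$f : U_R \to \C^q$ and $0 \le r < R$ put
$$T_f(r) = 1 + \av{\log \|f\|}_r\,.$$
The function $\log\|f\|$ is subharmonic and non--negative. Hence $T_f \ge 1$ is
continuous, non--decreasing and convex in $\log r$. For $2r<R$, Poisson's formula
gives
\begin{equation}\label{poisson}
\log \|f(z)\| \le 3\,T_f(2r) \qquad (|z| \le r).
\end{equation}

\section{Two general results and the proof of Theorem 1.1}

The first result shows that, for Fermat--Waring complements of large degree,
tautness is equivalent to Brody hyperbolicity and can be tested on lines.

\vs

\noin {\bf 3.1. Theorem.} {\it Let $D \subset \pr^n$ be a hypersurface given by
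an equation
$$F := h_1^d + \dots + h_N^d = 0,$$
where the $h_i$ are linear forms and $d \ge (n+1)N^2$. Assume that no line meets
$D$ in exactly one point. Then $\pr^n \se D$ is taut.}

\vs

\noin Note that $D$ is allowed to contain lines. The second result describes the
effect of a rational curve in the boundary.

\vs

\noin {\bf 3.2. Theorem.} {\it Let $Y \subset \pr^M$ be a projective manifold,
let $D$ be the divisor cut out on $Y$ by a hypersurface, and put $X = Y \se D$.
Assume that $D$ contains a complete rational curve $\Gamma$, and that $D$ is
reduced and smooth at every point of $\Gamma$.

\noin a) For any $p, q \in \Gamma$ there are sequences $p_k \to p$ and
$q_k \to q$ in $X$ with $d_X(p_k,q_k) \to 0$.

\noin b) Every point of $\Gamma$ is the limit of a $d_X$--Cauchy sequence in
$X$. In particular, $X$ is not complete hyperbolic.}

\vs

To find a hypersurface to which both theorems apply, we count dimensions.

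\vs

\noin {\bf 3.3. Lemma.} {\it Let $\mathcal{E}$ be a vector bundle on a variety
$B$, let $E$ be an irreducible variety, and let
$\sigma : B \times E \to \mathcal{E}$ be a morphism over $B$. Assume that for
every $y \in B$ the set $\sigma(y,E)$ spans a subspace of dimension at least
$\kappa \ge 1$. Let $p \ge \dim B + \kappa$. Then for a general point
$(\varepsilon_1, \dots, \varepsilon_p) \in E^p$ and for every $y \in B$ the
vectors $\sigma(y,\varepsilon_j)$ span a subspace of dimension at least
$\kappa$.}

\vs

\noin {\it Proof.} Fix $y$. If the conclusion fails at $y$, then all the vectors
$\sigma(y,\varepsilon_j)$ lie in the span of some $\kappa - 1$ of them. Once
these $\kappa-1$ points $\varepsilon_j$ are fixed, each of the others is
confined to a proper closed subset of $E$. So the tuples which fail at $y$ form
a set of codimension at least $p - \kappa + 1 > \dim B$. The union of these sets
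over $y \in B$ is therefore not Zariski dense. \qed

\vs

\noin {\bf 3.4. Proposition.} {\it Let $n \ge 3$ and $d \ge 2n+1$, and let
$\ell \subset \pr^n$ be a line. There is a form $F$ of degree $d$, which is a
sum of $8n-2$ powers of linear forms, such that

\noin (i) the hypersurface $D = \{F=0\}$ is smooth and contains $\ell$;

\noin (ii) the restriction of $F$ to any line other than $\ell$ is neither zero
nor the $d$-th power of a linear form.}

\vs

\noin {\it Proof.} Let $\Pi \subset \C^{n+1}$ be the plane over $\ell$. Let $E$
be the space of pairs $(g,t)$ of linear forms with $t|_\Pi = 0$, and put
$$\phi(g,t) = (g+t)^d - g^d\,.$$
These forms vanish on $\Pi$. They have three further properties.

First, let $\Lambda \ne \Pi$ be a plane through the origin. Choose
$(g,t) \in E$ so that $g$ and $t$ are independent on $\Lambda$. The restrictions
of the forms $\phi(g,at)$, $a \in \C$, span the same space as the monomials
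$g^{d-i}t^i$, $1 \le i \le d$. Its dimension is $d \ge 2n+1$. Second, the forms
$\phi(g,t)$ have no common zero outside $\Pi$. Third, at a point
$x \in \Pi \se \{0\}$ the differential of $\phi(g,t)$ equals
$d \cdot g(x)^{d-1}\,t$. These differentials span a space of dimension
$n - 1 \ge 2$.

Put $p = 4n-1$ and apply Lemma 3.3 three times, with $(\dim B, \kappa)$ equal to
$(2n-2,\, 2n+1)$, $(n,1)$ and $(1,2)$. We obtain forms
$\phi_j = \phi(g_j,t_j)$, $1 \le j \le p$, such that
\begin{itemize}
\item[($\alpha$)] their restrictions to any plane $\Lambda \ne \Pi$ span a space
of dimension at least $2n+1$;
\item[($\beta$)] they have no common zero outside $\Pi$;
\item[($\gamma$)] their differentials at any point of $\Pi \se \{0\}$ span a
space of dimension at least $2$.
\end{itemize}
Let $F = \sum c_j \phi_j$ with a general $c \in \C^p$. This is a sum of
$2p = 8n-2$ powers. By ($\beta$) and Bertini's theorem, $D$ is smooth outside
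$\ell$. By ($\gamma$), a singularity at a given point of $\ell$ imposes at least
two linear conditions on $c$. So $D$ is smooth along $\ell$ too.

Finally, let $\Lambda \ne \Pi$ and let $\lambda$ be a non--zero linear form on
$\Lambda$. By ($\alpha$), the requirement $F|_\Lambda \in \C\lambda^d$ imposes
at least $2n$ linear conditions on $c$. The pairs $(\Lambda, \C\lambda)$ depend
on $2n-1$ parameters. This gives (ii). \qed

\vs

\noin {\bf Proof of Theorem 1.1}

\vs

\noin Take $D$ as in Proposition 3.4. For $n \ge 3$ we have
$(n+1)(8n-2)^2 \le 72n^3 \le d$. By (i) and (ii), no line meets $D$ in exactly
one point. So (a) follows from Theorem 3.1, and (b) follows from Theorem 3.2.$b$
with $\Gamma = \ell$.

Suppose that $X$ is hyperbolically embedded into some $Z$. Since $D$ is smooth,
Theorem 2.1 extends the embedding to a holomorphic map $\varphi : \pr^n \to Z$.
By Theorem 3.2.$a$, the map $\varphi$ is constant on $\ell$. Hence it is constant
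on all lines close to $\ell$. These lines meet $X$ in infinite sets, whereas
$\varphi$ is injective on $X$. This contradiction proves (c). \qed

\section{Proof of Theorem 3.1}

Put $q = n+1$ and $V = \{F = 1\} \subset \C^q$. The projection
$V \to \pr^n \se D$ is a finite non--ramified covering. It is proper and discs
lift to it, so it is enough to show that $V$ is taut.

The variety $V$ contains no affine line. Indeed, suppose that $F(x+zv) = 1$ for
all $z$, with $v \ne 0$. Then $x$ and $v$ are independent, since $0 \notin V$,
and $F(sx+zv) = s^d$. The corresponding projective line meets $D$ in exactly one
point. By the Nullstellensatz, it follows that $V$ contains no affine line over
any extension field of $\C$.

Furthermore, $V$ is Brody hyperbolic. To see this, let $f : \C \to V$ be
holomorphic. Fix $\zeta$ with $\zeta^d = -1$ and apply Theorem 2.3 to the
functions $\zeta, h_1(f), \dots, h_N(f)$. The resulting linear relations define
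an affine subspace which contains $f(\C)$ and is contained in $V$. This subspace
must be a point.

\vs

\noin {\bf a) A differential identity}

\vs

\noin Let $A$ be an integral domain containing $\C$, with a $\C$--linear
derivation $a \mapsto a'$. Let $K$ be its field of fractions and $K_0$ the field
of constants of $K$. Assume that $K_0 \subset A$.

For $f = (f_1, \dots, f_q) \in A^q$, a {\it differential polynomial in} $f$ will
mean a polynomial with coefficients in $K_0$ in the components of
$f, f', \dots, f^{(N)}$. Its degree is the total degree, each of these components
having degree one. We put $f_0 = 1$.

\vs

\noin {\bf 4.1. Lemma.} {\it Let $f \in A^q$ satisfy $F(f) = 1$. Then there are
a non--zero $b \in A$ and an integer $s \ge 1$ such that each of the elements
$$b f_0^s,\ b f_1^s,\ \dots,\ b f_q^s$$
is equal to a differential polynomial in $f$ of degree at most $s-1$.}

\vs

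\noin {\it Proof.} Regard $h_1, \dots, h_N$ as linear forms in
$\xi = (\xi_0, \dots, \xi_q)$ which do not involve $\xi_0$, and put
$h_0 = \zeta\xi_0$. Let $u_i = h_i(1,f)$. Then $\sum_{i=0}^N u_i^d = 0$.

Let $I = \{i : u_i \ne 0\}$. A {\it circuit} is a minimal subset $J \subset I$
such that the elements $u_i^d$, $i \in J$, are linearly dependent over $K_0$.
Call two distinct indices {\it adjacent} if they belong to a common circuit. This
makes $I$ a graph. By induction on the size of the support, every $K_0$--linear
relation among the $u_i^d$ is a sum of relations supported on circuits.
Therefore
\begin{equation}\label{comp}
\sum_{i \in I'} u_i^d = 0 \quad \mbox{for every connected component $I'$ of $I$}.
\end{equation}
Put $e = d-N+1$. The assumption $d \ge qN^2$ gives
\begin{equation}\label{e}
qN(N-1) \le e-1.
\end{equation}

\noin {\it Claim 1. If $i$ and $j$ are adjacent, then there is a non--zero
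$\gamma \in K$ such that $\gamma u_i^e$ and $\gamma u_j^e$ are differential
polynomials in $f$ of degree at most $N(N-1)$.}

\ms

Let $J$ be a circuit containing $i$ and $j$. Write
$\sum_{\mu \in J} c_\mu u_\mu^d = 0$ with all $c_\mu \in K_0 \se \{0\}$. For
$\nu \in J$ let $W_\nu$ be the Wronskian of the elements $c_\mu u_\mu^d$,
$\mu \in J \se \{\nu\}$. These elements are independent over $K_0$, so
$W_\nu \ne 0$. The relation shows that $W_\nu = \pm W$, where $W$ does not depend
on $\nu$.

The determinant $W_\nu$ has size at most $N$. Any derivative of $u_\mu^d$ of
order at most $N-1$ is the product of $u_\mu^e$ and a differential polynomial of
degree at most $N-1$. Hence
$$W_\nu = Q_\nu \prod_{\mu \in J \se \{\nu\}} u_\mu^e\,,$$
where $Q_\nu$ is a differential polynomial of degree at most $N(N-1)$. For
$\gamma = W/\prod_{\mu \in J} u_\mu^e$ we get $\gamma u_\nu^e = \pm Q_\nu$ for
all $\nu \in J$. This proves Claim 1.

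\ms

\noin {\it Claim 2. The linear system in $\xi \in K^{q+1}$
\begin{equation}\label{sys}
h_i(\xi) = 0 \quad (i \notin I), \qquad
u_j h_i(\xi) - u_i h_j(\xi) = 0 \quad (i, j \mbox{ adjacent})
\end{equation}
has rank $q$.}

\ms

The vector $(1,f)$ is a solution. For any solution $\xi$ the ratio
$h_i(\xi)/u_i$ depends only on the component of $i \in I$. So (\ref{comp}) gives
$\sum_{i=0}^N h_i(\xi)^d = 0$. If the rank were less than $q$, there would be a
non--zero solution of the form $(0,v)$. Then $F(f+zv) = 1$ for all $z \in K$, and
$V$ would contain an affine line over $K$. This proves Claim 2.

\ms

Choose $q$ independent equations in (\ref{sys}). Let those of the second kind
among them correspond to the pairs $(i_1,j_1), \dots, (i_p,j_p)$, where
$0 \le p \le q$. Denote by $M_1, \dots, M_{2^p}$ the products obtained by
choosing one of the two factors $u_{i_\mu}, u_{j_\mu}$ for each $\mu$. They are
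polynomials in $f$ of degree at most $q$.

The signed maximal minors of the chosen equations form a non--zero solution of
(\ref{sys}). It equals $\lambda \cdot (1,f)$ for some $\lambda \ne 0$. Expanding
the minors by linearity in the rows, we see that each of the elements
$$\lambda = \lambda f_0,\ \lambda f_1,\ \dots,\ \lambda f_q$$
is a $\C$--linear combination of the $M_a$.

Let $G$ be the product of the $p$ elements $\gamma$ given by Claim 1 for our
pairs. By (\ref{e}), each $GM_a^e$ is a differential polynomial of degree at most
$e-1$. Now put
$$L = 2^q e, \qquad t = qL+1, \qquad s = et, \qquad b = G^t \lambda^{L+s} \ne 0.$$
The element $b f_\nu^s = G^t \lambda^L (\lambda f_\nu)^s$ is a $\C$--linear
combination of terms $G^t \prod_a M_a^{n_a}$ with $\sum n_a = L + et$. In each
such term
$$\sum_a \lfloor n_a/e \rfloor \ge (L+et)/e - 2^q = t.$$
So the term is a product of $t$ factors of the form $GM_a^e$ and $L$ factors of
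the form $M_a$. It is thus a differential polynomial of degree at most
$t(e-1) + qL = s-1$. The case $\nu = 0$ shows that $b \in A$. \qed

\vs

\noin {\bf b) The differential ring of a sequence of discs}

\vs

\noin From now on $f_k$ denotes the $k$-th term of a sequence of holomorphic maps
$f_k : U_{R_k} \to V$ with $R_k \to \infty$, and $T_k = T_{f_k}$. Fix a
non--principal ultrafilter on the set of indices. The words {\it almost all} $k$
refer to this ultrafilter. For an integer $m \ge 1$ put
$$B_k(m) = m\,T_k(m).$$
This is defined for almost all $k$. We have $B_k(m) \ge m$ and
$B_k(m) + B_k(m') \le B_k(m+m')$.

Consider sequences $a = (a_k)$, where $a_k$ is a holomorphic function on
$U_{R_k}$. Call $a$ {\it moderate} if for every $r$ there is an $m$ such that
$$\max_{|z| \le r} \log|a_k| \le B_k(m) \quad \mbox{for almost all } k.$$
Call $a$ {\it negligible} if for every $r$ and every $m$
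$$\max_{|z| \le r} \log|a_k| \le -B_k(m) \quad \mbox{for almost all } k.$$
The moderate sequences form a $\C$--algebra, and the negligible ones form a
proper ideal in it. By Cauchy's inequality both are stable under
differentiation. Let $A$ be the quotient ring.\footnote{The device of taking
moderate objects modulo negligible ones is borrowed from A. Robinson's asymptotic
numbers and J.-F. Colombeau's generalized functions.} By (\ref{poisson}), the
sequence $(f_k)$ defines a point $f \in A^q$, and $F(f)=1$.

\vs

\noin {\bf 4.2. Lemma.} {\it a) A moderate sequence $a$ is non--negligible iff
there is an $m$ such that $\av{\log|a_k|}_1 \ge -B_k(m)$ for almost all $k$.

\noin b) $A$ is an integral domain.

\noin c) Every constant of the field of fractions of $A$ belongs to $A$.}

\vs

\noin {\it Proof.} a) The condition is clearly sufficient. Conversely, let $a$ be
non--negligible. Then there are $r \ge 1$ and $m$ such that, for almost all $k$,
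we have $\log|a_k(z_k)| \ge -B$ at some point $z_k$ with $|z_k| \le r$. Here
$B = B_k(m)$. Enlarging $m$, we may assume that $\log|a_k| \le B$ on
$\bar U_{4r^2}$.

The Poisson kernel of $U_{2r}$ at $z_k$ is at least $1/3$. Applying this to the
non--positive subharmonic function $\log|a_k| - B$, we get
$$-2B \le \tfrac13\big(\av{\log|a_k|}_{2r} - B\big), \quad \mbox{that is,} \quad
\av{\log|a_k|}_{2r} \ge -5B.$$
The mean value is convex in the logarithm of the radius. Therefore
$$\av{\log|a_k|}_1 \ge 2\av{\log|a_k|}_{2r} - \av{\log|a_k|}_{4r^2}
\ge -11B \ge -B_k(11m).$$

b) This follows from (a), since the condition in (a) is preserved under
products.

c) Let $a$ and $b$ be moderate, with $b$ non--negligible, and let
$w = a'b - ab'$ be negligible. By (a), for some $m$ and almost all $k$ there is a
point $z_k$ on the unit circle with $\log|b_k(z_k)| \ge -B_k(m)$. By Lemma
2.4.$c$, there are an integer $m'$ and, for almost all $k$, a circle $\Sigma_k$
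with centre $z_k$ and radius between $2$ and $3$, on which
$\log|b_k| \ge -B_k(m')$.

Let $c_k \in \C$ be the value of $a_k/b_k$ at some point of $\Sigma_k$. The
sequence $c = (c_k)$ is moderate. Integrating $(a_k/b_k)' = w_k/b_k^2$ along
$\Sigma_k$, we find that on this circle
$$|a_k - c_kb_k| \le 6\pi \,\exp\big(2B_k(m')\big)\, \max_{|z| \le 4}|b_k|\,
\max_{|z| \le 4}|w_k|.$$
For every $m''$ the right hand side is at most $\exp(-B_k(m''))$ for almost all
$k$. By the maximum principle the same bound holds on the unit circle. So
$a - cb$ is negligible by (a). Hence $a/b$ is the class of $c$, which lies in
$A$. \qed

\vs

Lemma 4.1 now applies to $f \in A^q$. It yields the following estimate, in which
the essential point is that $m$ does not depend on $r$.

\vs

\noin {\bf 4.3. Lemma.} {\it There is an integer $m \ge 2$ with the following
property. For every $r \ge 1$ there is a constant $C_r$ such that
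$$T_k(r) \le m\,T_k(m) + C_r \quad \mbox{for almost all } k.$$}

\noin {\it Proof.} Let $b$ and $s$ be as in Lemma 4.1, and let $(b_k)$ represent
$b$. The proof of Lemma 4.2.$c$ shows that every constant is represented by a
moderate sequence of complex numbers. We choose such representatives for the
finitely many coefficients of the differential polynomials in Lemma 4.1. The
identities of that lemma then hold up to negligible errors. On any fixed disc
these errors are at most $1$ for almost all $k$.

Write $f_k^{[j]} = (f_k, f_k', \dots, f_k^{(j)})$. It follows that there is an
$m_0$ such that, on any fixed disc and for almost all $k$,
\begin{equation}\label{point}
\log|b_k| + s \log\|f_k\| \le B_k(m_0) + (s-1)\log\|f_k^{[N]}\|.
\end{equation}
Here $m_0$ does not depend on the disc. By Lemma 4.2.$a$ we may also assume that,
for almost all $k$ and all $\rho \in [1,R_k)$,
\begin{equation}\label{jensen}
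\av{\log|b_k|}_\rho \ge \av{\log|b_k|}_1 \ge -B_k(m_0).
\end{equation}

Fix $r \ge 1$. Below, $C_r$ denotes various constants which do not depend on $k$.
Let $S_j$ be the function $T$ of the map $f_k^{[j]}$, so that $S_0 = T_k$. By
Lemma 2.4.$b$ there is a radius $\rho = \rho_k \in [r,\, r+2N+1]$ such that
$$S_j\big(\rho + 1/S_j(\rho)\big) \le 2S_j(\rho) \qquad (0 \le j < N).$$
Let $g$ be a component of $f_k^{(j)}$, where $j < N$. Choose $c \in \{0,2\}$ with
$|g(0)+c| \ge 1$. Then
$$|g'| \le 3\,\|f_k^{[j]}\| \cdot \Big|\frac{(g+c)'}{g+c}\Big|\,.$$
Apply Lemma 2.4.$a$ to each such $g+c$, with the radii $\rho$ and
$\rho + 1/S_j(\rho)$. We obtain
$S_{j+1}(\rho) \le S_j(\rho) + C_r(1+\log S_j(\rho))$. By induction,
\begin{equation}\label{der}
S_N(\rho) \le T_k(\rho) + C_r\big(1+\log T_k(\rho)\big).
\end{equation}
Now average (\ref{point}) over the circle $|z| = \rho$, and use (\ref{jensen})
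and (\ref{der}). The term $(s-1)T_k(\rho)$ cancels, and there remains
$$T_k(\rho) \le 2B_k(m_0) + C_r\big(1+\log T_k(\rho)\big).$$
Hence $T_k(r) \le T_k(\rho) \le 4B_k(m_0) + C_r$, and we can take $m = 4m_0$.
\qed

\vs

\noin {\bf c) A doubling inequality and tautness}

\vs

\noin {\bf 4.4. Lemma.} {\it There is an $R > 2$ such that
$T_f(2) \le 2\,T_f(1)$ for every holomorphic map $f : U_R \to V$.}

\vs

\noin {\it Proof.} Otherwise there is a sequence $f_k : U_{R_k} \to V$ with
$R_k \to \infty$ and $T_k(2) > 2T_k(1)$. Take $m$ as in Lemma 4.3. Since
$m \ge 2$, we have $T_k(m) - T_k(1) \ge T_k(m)/2$. By convexity, for $r \ge m$,
$$T_k(r) \ge \frac{\log r}{\log m}\big(T_k(m) - T_k(1)\big)
\ge \frac{\log r}{2\log m}\,T_k(m).$$
For $r_0 = m^{2m+2}$ this reads $T_k(r_0) \ge (m+1)T_k(m)$. Comparing with Lemma
4.3, we get $T_k(m) \le C_{r_0}$ for almost all $k$.

A second application of Lemma 4.3 shows that, for every $r$, the inequality
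$T_k(r) \le mC_{r_0} + C_r$ holds for almost all $k$. By (\ref{poisson}), a
diagonal subsequence of $(f_k)$ is locally bounded on $\C$. So a further
subsequence converges to a holomorphic map $g : \C \to V$. This map is
non--constant, because $T_g(2) \ge 2T_g(1) \ge 2$. This contradicts the Brody
hyperbolicity of $V$. \qed

\vs

\noin {\bf 4.5. Lemma.} {\it Let $R$ be as in Lemma 4.4. For every $M \ge 1$ the
holomorphic maps $f : U \to V$ with $\|f(0)\| \le M$ are uniformly bounded on
$\bar U_{1/R}$.}

\vs

\noin {\it Proof.} By rescaling, Lemma 4.4 gives $T_f(2r) \le 2T_f(r)$ for
$0 < r \le 1/R$.

Suppose that the lemma fails. By (\ref{poisson}) there are maps $f_k : U \to V$
with $\|f_k(0)\| \le M$ and $T_{f_k}(2/R) \to \infty$. Put $M' = 2 + \log M$. For
large $k$ choose $r_k \in (0, 2/R)$ with
$$T_{f_k}(r_k) = T_{f_k}(0) + 1 \le M'.$$
Iterating the doubling inequality, we get
$$T_{f_k}(\rho) \le 2M'\rho/r_k \qquad (r_k \le \rho \le 2/R).$$
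Taking $\rho = 2/R$ shows that $r_k \to 0$. So, for any fixed $\rho \ge 1$ and
large $k$, the maps $g_k(z) = f_k(r_kz)$ satisfy $T_{g_k}(\rho) \le 2M'\rho$.
Hence a subsequence converges to a map $g : \C \to V$ with
$T_g(1) = T_g(0)+1$. Again $g$ is non--constant, which is impossible. \qed

\vs

We can now finish the proof of Theorem 3.1. Compose the maps in Lemma 4.5 with
automorphisms of $U$. It follows that a bound for a map $U \to V$ at one point
gives a bound on a Poincar\'e disc of fixed radius about this point. Iterating,
we get a bound on the Poincar\'e disc of any given radius.

Let $f_k : U \to V$ be a sequence which does not diverge compactly. After passing
to a subsequence, there are points $z_k$ in a compact subset of $U$ such that the
$f_k(z_k)$ are bounded. Then $(f_k)$ is locally bounded on $U$. Since $V$ is
closed in $\C^q$, a subsequence converges to a map $U \to V$. Thus $V$ is taut.
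\qed

\section{Proof of Theorem 3.2}

Part (a) is close to the known necessary condition for hyperbolic embeddedness
(see Zaidenberg [24]). For part (b) we need it with a rate of convergence, so
that, as in Rosay [21], an infinite chain of discs has finite length.

Let $\hat Y \subset \C^{M+1} \se \{0\}$ be the punctured cone over $Y$, and let
$c$ be its codimension. Let $F$ be the form, of degree $d$, which cuts out $D$.
Denote by $\hat\Gamma \subset \hat Y$ the punctured cone over $\Gamma$, and by
$[x] \in Y$ the image of $x \in \hat Y$. By assumption, $F|_{\hat Y}$ is a
submersion at every point of $\hat\Gamma$.

An {\it approach} to a point $x \in \hat\Gamma$ is a family of points
$a_s \in \hat Y$, defined for small $s > 0$, such that
$$F(a_s) = s \qquad \mbox{and} \qquad a_s = x + O(s) \quad (s \to 0).$$
Then $[a_s] \in X$ and $[a_s] \to [x]$.

\vs

\noin {\bf 5.1. Lemma.} {\it Every $x \in \hat\Gamma$ has an approach. Any two
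approaches $a_s, b_s$ to $x$ satisfy $d_X([a_s],[b_s]) = O(s)$.}

\vs

\noin {\it Proof.} Choose local coordinates on $\hat Y$, centred at $x$ and
ranging over a polydisc, with $F$ as the first coordinate. The first axis gives
an approach. The slices $\{F = s\}$ are polydiscs of fixed size, and for
$s \ne 0$ they are mapped into $X$. The points $a_s$ and $b_s$ lie within $O(s)$
of the centre of such a slice. \qed

\vs

\noin {\bf 5.2. Lemma.} {\it Let $x : \C \to \hat\Gamma$ be a polynomial map.
There is a $\gamma > 0$ such that $d_X([a_s],[b_s]) = O(s^\gamma)$ for any
approaches $a_s$ to $x(0)$ and $b_s$ to $x(1)$.}

\vs

\noin {\it Proof.} Let $G$ be a column of polynomials which generate the
homogeneous ideal of $Y$. The Jacobian matrix of $G$ at $x(z)$ has entries in
$\C[z]$, and has rank $c$ for every $z$. By the Smith normal form there is a
polynomial matrix $P(z)$ with $c$ rows such that $P(z)\,dG(x(z))$ has rank $c$
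for every $z$. Put
$$H(z,\xi) = \big(P(z)G(\xi),\ F(\xi)\big) \in \C^c \times \C.$$
(If $Y = \pr^M$, then $c = 0$ and $H = F$.) The matrix
$\partial_\xi H(z,x(z))$ has rank $c+1$ for every $z$. So it has a polynomial
right inverse $Q(z)$. For $w \in \C^{c+1}$ we then have
$$H\big(z,\ x(z) + Q(z)w\big) = w + S(z,w),$$
where the polynomial map $S$ vanishes to second order along $w = 0$. Hence there
are constants $C, \kappa \ge 1$ such that, in Euclidean and operator norms,
$$|\partial_w S(z,w)| \le C\rho^\kappa |w| \qquad
(\rho \ge 1,\ |z| \le \rho,\ |w| \le 1).$$

Put $\varepsilon = 1/(2C\rho^\kappa)$. For $|z| < \rho$ and
$|s| < \varepsilon/2$, the map $w \mapsto (0,s) - S(z,w)$ sends the ball
$|w| \le \varepsilon$ into itself and has Lipschitz constant at most $1/2$. Its
fixed point $w(z,s)$ is holomorphic in $(z,s)$ and satisfies $|w(z,s)| \le 2|s|$.
By uniqueness it does not depend on $\rho$. Put
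$$\xi(z,s) = x(z) + Q(z)w(z,s).$$
Then $P(z)G(\xi(z,s)) = 0$ and $F(\xi(z,s)) = s$.

Near the point $(0,x(0))$, the equations $P(z)G(\xi) = 0$ define a submanifold of
codimension $c$ in $\C \times \C^{M+1}$. It contains $\C \times \hat Y$, and so
the two coincide near this point. Thus $G(\xi(z,s)) = 0$ for small $z$ and $s$.
By the identity theorem this holds for all $|z| < \rho$ and
$|s| < \varepsilon/2$.

For a small $s > 0$ take $\rho = (8Cs)^{-1/\kappa}$, so that
$\varepsilon/2 = 2s$. Then $z \mapsto [\xi(z,s)]$ is a holomorphic map
$U_\rho \to X$. Therefore
$$d_X\big([\xi(0,s)],\ [\xi(1,s)]\big) = O(1/\rho) = O(s^{1/\kappa}).$$
The families $\xi(0,s)$ and $\xi(1,s)$ are approaches to $x(0)$ and $x(1)$. Now
Lemma 5.1 gives the assertion, with $\gamma = 1/\kappa$. \qed

\vs

The normalization $\pr^1 \to \Gamma$ is given by binary forms of the same
positive degree without common zeros. They define a surjective polynomial map
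$\C^2 \se \{0\} \to \hat\Gamma$. Any two points of $\C^2 \se \{0\}$ are joined by
a chain of at most two affine lines which avoid the origin. So Lemmas 5.1 and 5.2
show that, for any $x, y \in \hat\Gamma$ and any approaches $a_s$ to $x$ and
$b_s$ to $y$, there is a $\gamma > 0$ such that
\begin{equation}\label{rate}
d_X([a_s],[b_s]) = O(s^\gamma).
\end{equation}
This proves (a).

To prove (b), let $a_s$ be an approach to $x$ and put $\theta = 2^{-d}$. Then
$b_s = 2a_{\theta s}$ is an approach to the point $2x \in \hat\Gamma$, and
$[b_s] = [a_{\theta s}]$. By (\ref{rate}), the points $p_j = [a_{\theta^j}]$
satisfy
$$d_X(p_j, p_{j+1}) = O(\theta^{\gamma j}).$$
So they form a Cauchy sequence, and $p_j \to [x] \in D$. If $X$ is hyperbolic,
then $d_X$ induces its topology, and this sequence has no limit in $X$. \qed

\section{Examples}

The two examples of this section prove Theorem 1.2.

\vs

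\noin {\bf 6.1. A hyperbolically embedded threefold which is not complete}

\ms

\noin Let $C$ be a very general curve of genus $4$. Its Jacobian is simple, and
it carries exactly two pencils of degree $3$. Let $Y = S^3C$ be the third
symmetric power. The Abel--Jacobi map sends $Y$ onto the theta divisor $\Theta$.
It contracts the two pencils, which are disjoint smooth rational curves
$\Gamma_1, \Gamma_2 \subset Y$, and is an open embedding on their complement.
Since $\Theta$ contains no translate of a non--zero subtorus, it is hyperbolic
(see Green [11]).

Embed $Y$ into a projective space. Let $D$ be cut out on $Y$ by a general
hypersurface of large degree through $\Gamma_1 \cup \Gamma_2$. By Bertini's
theorem, $D$ is smooth away from these curves. Along $\Gamma_i$ the differential
of its equation is a general member of a space of sections which generates the
twisted conormal bundle. This bundle has rank $2$, so the differential has no
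zeros. Thus $D$ is smooth.

The smooth affine threefold $X = Y \se D$ is a Zariski open subset of $\Theta$.
Since $d_X \ge d_\Theta$, it is hyperbolically embedded into $\Theta$. By Theorem
3.2 it is not complete hyperbolic.

\vs

\noin {\bf 6.2. A complete hyperbolic threefold which is not embeddable}

\ms

\noin Let $d \ge 1875 = 3 \cdot 25^2$. Take the form of Proposition 3.4 for
$n = 3$, and let $F_1$ be its restriction to a plane $\pr^2$ which does not
contain $\ell$. Consider the pencil of plane curves
$$C_t = \{x_0^d + x_1^d + x_2^d + tF_1(x) = 0\}, \qquad t \in \C.$$
Each of these equations is a sum of $25$ powers of linear forms.

The ternary forms whose restriction to some line is a multiple of a $d$-th power
of a linear form make up a closed cone. This cone does not contain $F_1$.
Moreover, $C_0$ is smooth. So, for all but finitely many $t$, the curve $C_t$ is
smooth and no line meets it in exactly one point. Let $T$ be obtained from $\C$
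by removing the exceptional values together with $0$ and $1$. For $t \in T$ the
curve $C_t$ is hyperbolic, and so is its complement by Theorem 3.1. Put
$$X = \{(x,t) \in \pr^2 \times T \ :\ x \notin C_t\}.$$
This is a smooth affine threefold.

\vs

\noin {\it Claim 1. $X$ is complete hyperbolic.}

\ms

Let $\Delta$ be a round disc with closure in $T$, and let $X'$ be the part of $X$
over $\Delta$. Fix a Hermitian metric on $\pr^2 \times \C$. Suppose that the
derivatives at $0$ of the holomorphic maps $U \to X'$ are unbounded. Then Brody's
lemma gives a non--constant entire curve in $\pr^2 \times \bar\Delta$ which is a
limit of discs in $X'$. By Liouville's theorem it lies over one point
$t \in \bar\Delta$. By Hurwitz's theorem it lies either in $C_t$ or in
$\pr^2 \se C_t$. Both cases are impossible.

So these derivatives are bounded, and $X'$ is hyperbolically embedded into
$\pr^2 \times \C$. Near any point of its closure, $X'$ is the complement of the
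zero set of a bounded holomorphic function in a bounded convex domain. Such a
complement is complete hyperbolic. By Theorem 2.2.$a$, $X'$ is complete
hyperbolic. Since $T$ is complete hyperbolic too, the claim follows from Theorem
2.2.$b$. \qed

\vs

\noin {\it Claim 2. $X$ is not hyperbolically embeddable.}

\ms

Suppose that $X$ is hyperbolically embedded into $Z$. Since $C_0$ is smooth, for
small $\varepsilon$ the complement of $X$ in $\pr^2 \times U_\varepsilon$ is a
normal crossing divisor. By Theorem 2.1, the embedding extends to a holomorphic
map $\varphi : \pr^2 \times U_\varepsilon \to Z$.

Let $\zeta^d = -1$, and let $L$ be the line parametrized by
$x(z) = (\zeta z : z : 1)$, $z \in \C$. None of the points $x(z)$ lies on $C_0$.
So, for any $R$, the disc $x(U_R) \times \{t\}$ lies in $X$ for all small
$t \ne 0$. It follows that
$$d_X\big((x(0),t),\ (x(z),t)\big) \to 0 \qquad (t \to 0)$$
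for every $z$. Therefore $\varphi$ is constant on $L \times \{0\}$, and hence on
$L \times \{t\}$ for all small $t$. This contradicts the injectivity of $\varphi$
on $X$. \qed

\section{Miscellaneous}

\noin {\bf a) Minimal dimension}

\vs

\noin {\bf 7.1. Proposition.} {\it Let $D \subset \pr^2$ be a smooth curve with
Brody hyperbolic complement. Then $\pr^2 \se D$ is complete hyperbolic and
hyperbolically embedded into $\pr^2$. So Theorem 1.1 does not extend to $n = 2$.}

\vs

\noin {\it Proof.} A smooth plane curve of degree at most $3$ meets some line in
exactly one point. So $\deg D \ge 4$, and $D$ is hyperbolic. The theorem of Green
[10] quoted in the introduction now applies. \qed

\vs

\noin {\bf b) Curvature}

\vs

\noin By the Ahlfors--Schwarz lemma, a manifold is complete hyperbolic if it
carries a complete Hermitian metric whose holomorphic sectional curvature is
bounded above by a negative constant. Thus Theorem 3.2 gives

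\vs

\noin {\bf 7.2. Corollary.} {\it Let $D$ be a smooth hypersurface section of a
projective manifold $Y$. If $Y \se D$ carries such a metric, then $D$ contains no
rational curve.}

\vs

\noin {\bf c) What remains open}

\vs

\noin The proof of Theorem 3.1 uses the form of the equation only to obtain Brody
hyperbolicity and Lemma 4.1. The arguments of sects.~4.b and 4.c apply to any
Brody hyperbolic closed subvariety of $\C^q$ for which the conclusion of Lemma
4.1 holds. We do not know whether every Brody hyperbolic affine variety is taut,
or even hyperbolic. Nor have we tried to find the least degree for which Theorem
1.1 holds.

\vs

\begin{center} {\LARGE References} \end{center}

{\footnotesize

\noin [1] A. Bloch. {\sl Sur les syst\`emes de fonctions holomorphes \`a
vari\'et\'es lin\'eaires lacunaires}, Ann. Sci. \'Ecole Norm. Sup. 43 (1926),
309--362

\noin [2] R. Brody. {\sl Compact manifolds and hyperbolicity}, Trans. Amer.
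Math. Soc. 235 (1978), 213--219

\noin [3] D. Brotbek, Y. Deng. {\sl Kobayashi hyperbolicity of the complements
of general hypersurfaces of high degree}, Geom. Funct. Anal. 29 (2019), 690--750

\noin [4] H. Cartan. {\sl Sur les syst\`emes de fonctions holomorphes \`a
vari\'et\'es lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole
Norm. Sup. 45 (1928), 255--346

\noin [5] A. Eastwood. {\sl \`A propos des vari\'et\'es hyperboliques
compl\`etes}, C. R. Acad. Sci. Paris 280 (1975), 1071--1074

\noin [6] A. Eremenko, Z. Xu, T. Zhang. {\sl The modified Cartan conjecture},
preprint, 2026, arXiv:2609.23674

\noin [7] H. Fujimoto. {\sl On meromorphic maps into the complex projective
space}, J. Math. Soc. Japan 26 (1974), 272--288

\noin [8] H. Fujimoto. {\sl On families of meromorphic maps into the complex
projective space}, Nagoya Math. J. 54 (1974), 21--51

\noin [9] M. Green. {\sl Some Picard theorems for holomorphic maps to algebraic
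varieties}, Amer. J. Math. 97 (1975), 43--75

\noin [10] M. Green. {\sl The hyperbolicity of the complement of $2n+1$
hyperplanes in general position in $\pr_n$, and related results}, Proc. Amer.
Math. Soc. 66 (1977), 109--113

\noin [11] M. Green. {\sl Holomorphic maps to complex tori}, Amer. J. Math. 100
(1978), 615--620

\noin [12] W. K. Hayman. {\sl Meromorphic functions}, Oxford: Clarendon Press,
1964

\noin [13] A. Javanpeykar, A. Levin. {\sl Urata's theorem in the logarithmic
case and applications to integral points}, Bull. London Math. Soc. 54 (2022);
arXiv:2002.11709

\noin [14] P. Kiernan. {\sl Extensions of holomorphic maps}, Trans. Amer. Math.
Soc. 172 (1972), 347--355

\noin [15] S. Kobayashi. {\sl Hyperbolic complex spaces}, Grundlehren der math.
Wiss. 318, Berlin: Springer, 1998

\noin [16] S. Lang. {\sl Introduction to complex hyperbolic spaces}, New York:
Springer, 1987

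\noin [17] S. Lang. {\sl Number theory III. Diophantine geometry}, Encyclopaedia
of Math. Sci. 60, Berlin: Springer, 1991

\noin [18] B. Ya. Levin. {\sl Lectures on entire functions}, Transl. Math.
Monographs 150, Providence: Amer. Math. Soc., 1996

\noin [19] K. Masuda, J. Noguchi. {\sl A construction of hyperbolic hypersurface
of $\pr^n(\C)$}, Math. Ann. 304 (1996), 339--362

\noin [20] M. McQuillan. {\sl The Bloch principle}, preprint, 2012,
arXiv:1209.5402

\noin [21] J.-P. Rosay. {\sl Un exemple d'ouvert born\'e de $\C^3$ ``taut'' mais
non hyperbolique complet}, Pacific J. Math. 98 (1982), 153--156

\noin [22] B. Shiffman, M. Zaidenberg. {\sl Hyperbolic hypersurfaces in $\pr^n$
of Fermat--Waring type}, Proc. Amer. Math. Soc. 130 (2002), 2031--2035

\noin [23] K. Yamanoi. {\sl Bloch's principle for holomorphic maps into
subvarieties of semi-abelian varieties}, arXiv:2304.05715

\noin [24] M. Zaidenberg. {\sl On hyperbolic embedding of complements of
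divisors and the limiting behavior of the Kobayashi--Royden metric}, Math. USSR
Sbornik 55 (1986), 55--70

}

\end{document}
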